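\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\head}[1]{\par\bigskip\medskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Completely ramified points of endomorphisms\\ of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{1. Introduction}

Consider an endomorphism $f$ of the complex projective space $\p^n$, given by
$n+1$ forms of degree $m\geq 2$ without common zeros. We call $m$ the degree of
$f$. A point $P$ is {\it completely ramified} if $f^{-1}(P)$ is a single point.
More generally, we call a linear subspace $L\subset\p^n$ completely ramified if
the set $f^{-1}(L)$ is again a linear subspace. No relation between $L$ and
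$f^{-1}(L)$ is required. When they are equal, $L$ is {\it completely invariant}.
For the power map $(x_0^m:\dots:x_n^m)$, the completely ramified subspaces are
the coordinate ones.

Amerik and Campana \cite{AC} proved that an endomorphism of $\p^2$ has at most
nine completely ramified points, and that an endomorphism of $\p^n$ has fewer
than $4(n+1)^2$ completely invariant linear subspaces of codimension two. The
completely invariant case has since been settled. Chang and Luo \cite{CL}
obtained the sharp bound $\binom{n+1}{c}$ in codimension $c$, the linearity of
completely invariant subvarieties is proved in \cite{LM}, and it is shown in
\cite{MY} that all of them are coordinate subspaces in a single system of
coordinates. These proofs replace $f$ by a high iterate, which is not possible
for subspaces that are only completely ramified. For those, the best result we
know of is again in \cite{CL}: if $m\geq n+1$, the completely ramified points
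are linearly independent. So there are then at most $n+1$ of them, and in
particular at most three in the plane when $m\geq 3$.

Our first result, proved in Section 3, gives the optimal bound in both theorems
of \cite{AC}, in every degree and without any invariance hypothesis.

\begin{stmt}{Theorem 1}
Let $f$ be an endomorphism of $\p^n$ of degree $m\geq 2$. There is a system of
homogeneous coordinates in which every completely ramified linear subspace of
codimension at most $m$ is a coordinate subspace. Hence for $c\leq m$ there are
at most $\binom{n+1}{c}$ completely ramified subspaces of codimension $c$.

In particular, whatever the degree, there are at most $\binom{n+1}{2}$ of them
in codimension two, and an endomorphism of $\p^2$ has at most three completely
ramified points.
\end{stmt}

The power map shows that these bounds are sharp. One would now like to drop the
condition on the degree, and to prove that an endomorphism of $\p^n$ never has
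more than $n+1$ completely ramified points. We shall see that this is true if
the points span $\p^n$ (Proposition 1), and also if $n=3$ (Proposition 2). Our
main result is that it is false in general, by a wide margin. Denote by $M(n,m)$
the largest number of completely ramified points of an endomorphism of $\p^n$ of
degree $m$.

\begin{stmt}{Theorem 2}
a) For all $n\geq 1$ and $m\geq 2$, the number $M(n,m)$ is finite, and
$$M(n,m)\leq (mn^2+1)^{m\,n^{1/m}}.$$

b) If $m$ is a power of two, then
$$M(n,m)\geq 2^{(n/3)^{1/m}-2}.$$
Moreover, there is a quadratic endomorphism of $\p^{106}$ with at least $128$
completely ramified points.
\end{stmt}

Thus, for each fixed $m=2,4,8,\dots$, no polynomial in $n$ bounds $M(n,m)$. The
two estimates determine $\log M(n,m)$ up to a factor $O(\log n)$:
$$M(n,m)=\exp\bigl(n^{1/m+o(1)}\bigr)\qquad (n\to\infty).$$
We have not been able to remove this factor. Nor do we know whether $M(n,m)$ can
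exceed $n+1$ when $m$ is not a power of two.

Here are the ideas of the proofs. Let $P_i$ be the completely ramified points
and $Q_i$ their inverse images. As in \cite{CL}, we average over the fibres of
$f$. This turns a form of degree $m$ into a linear form, without changing its
values at the points considered. So the $Q_i$ impose at most $n+1$ conditions
on forms of degree $m$. In the borderline case $m=n$ this leaves the possibility
of $n+2$ collinear points $Q_i$, which we exclude by differentiating the
resultant. For subspaces, the additional observation is that a minimal
counterexample to Theorem 1 has at most $m+2$ members, however large $n$ may be.

When $n$ is large compared with $m$, averaging only says that the $Q_i$ impose
as few conditions as if they were in a subspace of dimension about $n^{1/m}$.
This leads to the upper bound, in Section 4. It also suggests where to look for
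examples. In Section 5 the $Q_i$ are the $2^{r-1}$ points
$(\pm1:\dots:\pm1)$ of a subspace $\p^{r-1}$, on which $f$ is the Veronese
embedding. Complete ramification is obtained by using repeatedly that two
numbers with sum $2a$ and product $a^2$ are equal.

\head{2. Some remarks on traces}

We lift $f$ to a homogeneous polynomial map $F=(f_0,\dots,f_n):U'\to U$ between
vector spaces of dimension $n+1$, with $F^{-1}(0)=\{0\}$. It is finite, of
topological degree $N=m^{n+1}$. Write $x_i$ for the coordinates on $U'$. Since
the $f_i$ form a regular sequence, $\C[U']$ is a free $\C[U]$-module, with a
basis $b_1,\dots,b_N$ of forms of degree at most $(n+1)(m-1)$. The normalized
trace $T:\C[U']\to\C[U]$ is given by
$$T(g)(p)=\frac1N\sum_{F(q)=p}e_q\,g(q),$$
where $e_q$ is the local degree of $F$ at $q$. It sends a form of degree $d$ to a
form of degree $d/m$, and to zero if $m$ does not divide $d$. The $b_k$ span the
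space of functions on every fibre, so that
\begin{equation}\label{vanish}
g \mbox{ vanishes on } F^{-1}(p)\iff T(gb_k)(p)=0 \mbox{ for all } k.
\end{equation}

Let $E\subset\p^n$ be the set of completely ramified points, and
$E'=f^{-1}(E)$. For a subset $X$ of $\p^n$, let $h_X(d)$ be the number of
conditions which $X$ imposes on forms of degree $d$. The first lemma is
essentially the trace splitting used in \cite{CL}.

\begin{stmt}{Lemma 1}
For all $d\geq 0$ one has $h_{E'}(md)=h_E(d)$. In particular
$h_{E'}(m)\leq n+1$.
\end{stmt}

\begin{pf}
For each point of $E'$ choose a representative $q\in U'$, and put $p=F(q)$. The
fibre $F^{-1}(p)$ consists of the vectors $\zeta q$ with $\zeta^m=1$. Therefore
$g(q)=T(g)(p)$ for every form $g$ of degree $md$ on $U'$. Conversely,
$G(p)=(G\circ F)(q)$ for every form $G$ of degree $d$ on $U$. So the two spaces
of forms give the same families of values.
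\end{pf}

\begin{stmt}{Lemma 2}
The set $E$ is the common zero set of some forms of degree at most $n+1$.
\end{stmt}

\begin{pf}
A point $[p]$ is in $E$ if and only if every form $g$ of degree $m$ is constant
on $F^{-1}(p)$, that is, $g-T(g)(p)$ vanishes there. By (\ref{vanish}), this
means that all the forms $T(gb_k)-T(g)T(b_k)$ vanish at $p$. Their degrees are at
most $1+(n+1)(m-1)/m<n+2$.
\end{pf}

For the next lemma we take traces of differential forms, in the manner of
Mumford's argument on zero-cycles \cite{M}.

\begin{stmt}{Lemma 3}
The set $E$ is finite.
\end{stmt}

\begin{pf}
Let $\alpha=g\,(x_i\,dx_j-x_j\,dx_i)$, where $g$ is a form of degree $m-2$. Let
$\beta$ be the sum of the pull-backs of $\alpha$ by the $N$ local inverses of
$F$. This is a regular $1$-form on $U$. Indeed, it suffices to check this in
codimension one, where $F$ has the local shape
$(t_0,\dots,t_n)\mapsto(t_0^e,t_1,\dots,t_n)$ and the verification is immediate.
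Now $\alpha$ has weight $m$ for the homotheties of $U'$. So $\beta$ has weight
one for those of $U$, which means that its coefficients are constant. Since
$\alpha$ vanishes on the Euler vector field, so does $\beta$. Hence $\beta=0$.

In the fibre product of $N$ copies of $U'$ over $U$, choose an irreducible
component which dominates $U$ and whose general point has $N$ distinct entries.
Let $X$ be a desingularization of it, with projections
$\pi_1,\dots,\pi_N:X\to U'$. The map $\pi=F\circ\pi_k:X\to U$ is proper and
surjective. The identity
$$\pi_1^*\alpha+\dots+\pi_N^*\alpha=\pi^*\beta=0$$
holds on a dense open subset of $X$, and therefore everywhere.

If $E$ is infinite, it contains an irreducible curve, by Lemma 2. Choose an
irreducible subvariety $Z\subset X$ which $\pi$ maps onto the affine cone over
this curve. On $Z$ we have $\pi_k=\zeta_k\pi_1$ with $\zeta_k^m=1$, and we may
take $\zeta_k$ constant because $Z$ is irreducible. As $\alpha$ is invariant
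under multiplication by $\zeta_k$, we get $N\pi_1^*\alpha=0$ on the smooth locus
of $Z$. This holds for all $g,i,j$, so the ratios of the coordinates of $\pi_1$
are constant on $Z$. Then $\pi_1(Z)$ lies in a line through the origin, and so
does $\pi(Z)$, a contradiction.
\end{pf}

We close this section with a statement which holds in every degree.

\begin{stmt}{Proposition 1}
If $E$ spans $\p^n$, then it consists of exactly $n+1$ points.
\end{stmt}

\begin{pf}
We may assume that the coordinate points $P_0,\dots,P_n$ of the target are in
$E$. Let $Q_i=[q_i]$ be their inverse images. We first show that the $Q_i$ are
linearly independent. If not, we may assume that $x_0$ vanishes at all of them.

The resultant ${\rm Res}(g_0,\dots,g_n)$ of $n+1$ forms of degree $m$ is a
polynomial in their coefficients, which vanishes exactly when they have a common
zero in $\p^n$ (\cite{GKZ}, Chapter 13). Consider
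$$\varphi(t)={\rm Res}\bigl(F(tx_0,x_1,\dots,x_n)\bigr).$$
This polynomial vanishes at $t=0$ and nowhere else. So it is a non-constant
monomial, and $\varphi'(1)\neq 0$.

On the other hand, $Q_i$ is the only common zero of the $f_j$ with $j\neq i$.
Hence the polynomial
$g\mapsto{\rm Res}(f_0,\dots,f_{i-1},g,f_{i+1},\dots,f_n)$ is a constant times a
power of the linear function $g\mapsto g(q_i)$. Its derivative in the direction
of a form vanishing at $q_i$ is zero. By the chain rule, $\varphi'(1)$ is the sum
over $i$ of these derivatives in the directions $x_0\,\partial f_i/\partial x_0$.
So $\varphi'(1)=0$, a contradiction.

We may thus take the $Q_i$ as the coordinate points of the source. Suppose that
$E'$ has a further point $[q]$. Two of its coordinates, say $x_0$ and $x_1$, are
non-zero. The form $g=x_0x_1^{m-1}$ vanishes at every $Q_i$, so the linear form
$T(g)$ vanishes at every $P_i$ and is zero. But $T(g)(F(q))=g(q)\neq 0$.
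\end{pf}

\head{3. Proof of Theorem 1}

We work with vector subspaces $L\subset U$, and call $L$ completely ramified if
$L'=F^{-1}(L)$ is a vector subspace of $U'$. In this case $\dim L'=\dim L$. An
intersection of completely ramified subspaces is completely ramified. A
completely ramified subspace $K$ gives rise to two new maps of the same kind as
$F$, and of the same degree $m$.

The first is the {\it restriction} $K'\to K$. If $L$ is completely ramified for
$F$, then $L\cap K$ is completely ramified for the restriction.

The second is the {\it quotient}. Choose a complement $C$ of $K'$ in $U'$, and
let $\bar F:C\to U/K$ be induced by $F$. Then $\bar F^{-1}(0)=C\cap K'=\{0\}$. If
$L\supset K$ is completely ramified for $F$, then $\bar F^{-1}(L/K)=C\cap L'$, so
$L/K$ is completely ramified for $\bar F$.

A basis of $U$ is {\it adapted} to a family of subspaces if each of them is
spanned by a part of the basis. For sums and intersections of the members of such
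a family, the distributive law holds. We need a variant of a standard
distributivity criterion (see \cite{PP}, Chapter 1). A criterion of this kind,
phrased as the gluing of linear forms, is also used in \cite{MY}.

\begin{stmt}{Lemma 4}
Let $L_1,\dots,L_k$ be subspaces of $U$. Suppose that $U$ has a basis adapted to
$L_1,\dots,L_{k-1}$, that each $L_j$ has a basis adapted to the subspaces
$L_i\cap L_j$, $i\neq j$, and that
\begin{equation}\label{distr}
L_k\cap\sum_{i<k}L_i=\sum_{i<k}(L_k\cap L_i).
\end{equation}
Then $U$ has a basis adapted to $L_1,\dots,L_k$.
\end{stmt}

\begin{pf}
Let $V$ be $U$ or $L_k$. For $I\subset\{1,\dots,k-1\}$ put
$$V_I=V\cap\bigcap_{i\in I}L_i,\qquad
{\rm gr}_IV=V_I\Big/\sum_{j<k,\ j\notin I}V_{I\cup\{j\}}.$$
Choose a basis of each ${\rm gr}_JV$ and lift it to $V_J$. By descending
induction on $I$, the lifted vectors with $J\supset I$ span $V_I$. By assumption
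$V$ has a basis adapted to the $V\cap L_i$, $i<k$. Counting its vectors according
to the $L_i$ which contain them gives $\sum_J\dim{\rm gr}_JV=\dim V$. So the
lifted vectors always form a basis of $V$, adapted to the $V\cap L_i$, $i<k$.

The natural maps ${\rm gr}_IL_k\to{\rm gr}_IU$ are injective. For $I=\emptyset$
this is (\ref{distr}). If $I$ contains an index $i$, it follows from the
distributive law in $L_i$, applied to $L_k\cap L_i$ and the $U_{I\cup\{j\}}$. We
can therefore choose the lifted vectors for $U$ so that they include those for
$L_k$. This gives the required basis.
\end{pf}

We shall also use the following theorem of Derksen and Sidman \cite{DS}: {\it the
ideal of a reduced union $W$ of $k$ linear subspaces of a projective space is
$k$-regular.} In particular $H^1({\cal I}_W(d))=0$ for $d\geq k-1$, so that for
such $d$ every section of ${\cal O}_W(d)$ is the restriction of a form of degree
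$d$.

\medskip

\begin{pf}[Proof of Theorem 1]
It is enough to show that every finite family of completely ramified subspaces of
codimension at most $m$ has an adapted basis. Indeed, there are then at most
$2^{n+1}$ such subspaces, and we can take them all.

Fix $m$, and take a counterexample $L_1,\dots,L_k$ with $k$ minimal among all
maps of degree $m$ in all dimensions. Then $k\geq 2$. Passing to the quotient by
$\bigcap L_i$, we may assume that
$$L_1\cap\dots\cap L_k=0.$$
By minimality, any $k-1$ of the $L_i$ have an adapted basis. In particular the
$L_i$ are distinct, non-zero and different from $U$. Minimality also applies to
the restriction $L_j'\to L_j$, since $L_i\cap L_j$ has codimension at most $m$ in
$L_j$. By Lemma 4, the equality (\ref{distr}) fails, and this is so for every
numbering of the $L_i$. Choose a vector $v$ in its left-hand side and not in its
right-hand side.

\smallskip

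{\it First step: $k\leq m+1$.} For $j<k$, the subspace $L_j$ is not contained in
$\sum_{i\neq j,k}L_i$. Otherwise we would have
$$v\in L_k\cap\sum_{i\neq j,k}L_i=\sum_{i\neq j,k}(L_k\cap L_i),$$
by the distributive law for the family without $L_j$. So a basis adapted to
$L_1,\dots,L_{k-1}$ contains, for each $j<k$, a vector $e_j$ which belongs to
$L_j$ and to no other $L_i$ with $i<k$. Each of these $L_i$ thus has codimension
at least $k-2$, whence $k\leq m+2$.

Suppose that $k=m+2$, so that $k\geq 4$. Then for $i<k$ we have
$L_i=\C e_i\oplus K$, where $K$ is spanned by the basis vectors other than
$e_1,\dots,e_{k-1}$. In other words, $L_1,\dots,L_{k-1}$ span $U$, and their
pairwise intersections are all equal to one subspace, which is a hyperplane in
each of them. The same holds for $L_2,\dots,L_k$, and in both cases this subspace
is $L_2\cap L_3=K$. Hence $K=\bigcap L_i=0$. So the $L_i$ define $m+2$ completely
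ramified points which span $\p(U)=\p^m$. This contradicts Proposition 1.

\smallskip

{\it Second step.} Let $\lambda$ be a linear form on $L_k$ which vanishes on all
the $L_k\cap L_i$, $i<k$, but not at $v$. For $j<k$, there is a linear form
$\lambda_j$ on $U$ which extends $\lambda$ and vanishes on the $L_i$ with
$i\neq j,k$. To get it, take a basis adapted to the family without $L_j$, and let
$\lambda_j$ be zero on the basis vectors outside $L_k$. Put also $\lambda_k=0$.

Let $W\subset\p(U')$ be the reduced union of the $\p(L_i')$. The open sets
$W\setminus\p(L_j')$ cover $W$, because $\bigcap L_j'=0$. On the $j$th one, take
the section $\lambda_j\circ F$ of ${\cal O}_W(m)$. Wherever it is defined, this
section equals $\lambda\circ F$ on $\p(L_k')$ and zero on $\p(L_i')$ for $i<k$. So
these sections glue. Since $m\geq k-1$, the theorem of Derksen and Sidman gives a
form $g$ of degree $m$ with
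$$g=0\ \mbox{ on } L_1',\dots,L_{k-1}',\qquad
g=\lambda\circ F\ \mbox{ on } L_k'.$$
The whole fibre of $F$ over a point of $L_i$ lies in $L_i'$. So the linear form
$T(g)$ vanishes on $L_1,\dots,L_{k-1}$ and equals $\lambda$ on $L_k$. At $v$, it
is both zero and non-zero. This contradiction proves the theorem.
\end{pf}

For points of $\p^3$, Theorem 1 leaves out only the degree two, which can be
treated directly.

\begin{stmt}{Proposition 2}
An endomorphism of $\p^3$ of degree $m\geq 2$ has at most four completely
ramified points.
\end{stmt}

\begin{pf}
Suppose that $m=2$ and $|E|\geq 5$. By Proposition 1 and Lemma 1,
$h_{E'}(2)=h_E(1)\leq 3$. Four non-collinear points impose independent conditions
on quadrics, so $E'$ lies on a line $\ell$. Then $h_E(1)=h_{E'}(2)=3$, and $f$
maps $\ell$ isomorphically onto a smooth conic $\Gamma$. By Lemma 3, some point
$P\in\Gamma$ has a second inverse image, necessarily outside $\ell$. Take a
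linear form $z$ which vanishes on $\ell$ and not at this inverse image. By
(\ref{vanish}), some $T(zb_k)$ is non-zero at $P$, while it vanishes on $E$. Its
degree is at most $(1+4)/2$, hence at most two. B\'ezout's theorem on $\Gamma$
gives $|E|\leq 4$, a contradiction.
\end{pf}

\head{4. An upper bound in arbitrary dimension}

We use Macaulay's theorem on the growth of Hilbert functions (\cite{BH}, Theorem
4.2.10), in the following special case: {\it if the Hilbert function $h$ of a
graded quotient of $\C[x_0,\dots,x_n]$ satisfies $h(d)\leq\binom{\rho+d}{d}$ for
some $d\geq 1$ and some integer $\rho\geq 0$, then it satisfies this inequality
for all larger $d$.}

\medskip

\begin{pf}[Proof of Theorem 2 a)]
By Lemmas 2 and 3, the hypersurfaces of degree $n+1$ through $E$ have a finite
base locus. So $n$ general ones among them cut out a zero-dimensional complete
intersection containing $E$. A complete intersection of type $(d_1,\dots,d_n)$ in
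$\p^n$ imposes independent conditions on forms of degree $\sum(d_i-1)$, which is
$n^2$ here. The same is then true of $E$, and by Lemma 1
$$|E|=h_E(n^2)=h_{E'}(mn^2).$$

Let $\rho\geq 1$ be the least integer such that $\binom{\rho+m}{m}\geq n+1$. We
have $h_{E'}(m)\leq n+1$ by Lemma 1, so Macaulay's theorem gives
$$|E|\leq\binom{\rho+mn^2}{\rho}\leq(mn^2+1)^\rho.$$
Finally, the minimality of $\rho$ implies
$$n\geq\binom{\rho-1+m}{m}=\prod_{i=1}^m\frac{\rho-1+i}{i}
\geq\Bigl(\frac{\rho}{m}\Bigr)^m,$$
that is, $\rho\leq m\,n^{1/m}$.
\end{pf}

\head{5. Endomorphisms with many completely ramified points}

Fix $r\geq 2$. Put $a_1=1$ and $a_j=a_1+\dots+a_{j-1}$ for $j\geq 2$. Thus
$a_2=1$, and $a_{j+1}=2a_j$ for $j\geq 2$. We begin by recovering a vector
$q=(\pm a_1,\dots,\pm a_r)$, up to sign, from the products $y_{ij}=q_iq_j$. The
point is to do this with only $r$ equations, which do not depend on the signs and
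which do not degenerate at $y=0$.

Take variables $x_1,\dots,x_r$ and $y_{ij}$, $1\leq i\leq j\leq r$. Write
$u_{ij}=x_ix_j-y_{ij}$, and set
\begin{align*}
G_1&=\sum_{i=1}^r u_{ii},\\
G_j&=\sum_{i<j}\frac{a_j}{a_i}\,u_{ij}^2
+x_j^2\sum_{i<j}\Bigl(1-\frac{a_j}{a_i}\Bigr)u_{ii}\qquad(2\leq j\leq r).
\end{align*}

\begin{stmt}{Lemma 5}
Let $q\in\C^r$ be zero or one of the vectors $(\pm a_1,\dots,\pm a_r)$, and let
$y_{ij}=q_iq_j$. Then the only solutions of $G_1=\dots=G_r=0$ are $x=\pm q$.
\end{stmt}

\begin{pf}
Suppose first that $q=0$, and put $\nu_j=x_1^2+\dots+x_j^2$. The equations become
$\nu_r=0$ and $\nu_{j-1}(\nu_j-\nu_{j-1})=0$ for $2\leq j\leq r$. By descending
induction all the $\nu_j$ vanish, so $x=0$.

Now let $q\neq 0$. Changing the signs of $x_i$ and $q_i$ simultaneously does not
affect the $G_j$, so we may assume that $q=(a_1,\dots,a_r)$. Put
$$s_j=x_1+\dots+x_j\quad(j\geq 1),\qquad
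\delta_j=s_{j-1}x_j-a_j^2\quad(j\geq 2).$$
We have $s_1^2-a_2^2=u_{11}$, and
$s_j^2-a_{j+1}^2=(s_{j-1}^2-a_j^2)+u_{jj}+2\delta_j$ for $j\geq 2$. Hence
\begin{equation}\label{sums}
s_j^2=a_{j+1}^2+\sum_{i\leq j}u_{ii}+2\sum_{2\leq i\leq j}\delta_i
\qquad(1\leq j\leq r).
\end{equation}
Let $j\geq 2$. Expanding $u_{ij}^2=(x_ix_j-a_ia_j)^2$, and using
$x_i^2=u_{ii}+a_i^2$ and $\sum_{i<j}a_i=a_j$, we find
$$\sum_{i<j}\frac{a_j}{a_i}\,u_{ij}^2
=x_j^2\Bigl(a_j^2+\sum_{i<j}\frac{a_j}{a_i}\,u_{ii}\Bigr)
-2a_j^2s_{j-1}x_j+a_j^4.$$
Together with (\ref{sums}) for the index $j-1$, this gives
$$G_j=x_j^2\Bigl(a_j^2+\sum_{i<j}u_{ii}\Bigr)-2a_j^2s_{j-1}x_j+a_j^4
=\delta_j^2-2x_j^2\sum_{2\leq i<j}\delta_i.$$
So the equations $G_2=\dots=G_r=0$ imply successively
$\delta_2=\dots=\delta_r=0$. Then $G_1=0$ and (\ref{sums}) give
$s_r^2=a_{r+1}^2$. Replacing $x$ by $-x$ if necessary, we may assume that
$s_r=a_{r+1}$.

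If $s_j=a_{j+1}$ for some $j\geq 2$, then the numbers $s_{j-1}$ and $x_j$ have sum
$2a_j$ and product $a_j^2$, so both are equal to $a_j$. Descending from $j=r$, we
obtain $x_j=a_j$ for all $j\geq 2$, and finally $x_1=s_1=a_2=a_1$.
\end{pf}

The next step is to replace these equations by quadratic ones, using auxiliary
variables which create no new solutions. Call a subset of $\p^n$ a {\it box of
rank $r$} if, in suitable coordinates, it consists of the $2^{r-1}$ points
$(\pm1:\dots:\pm1:0:\dots:0)$ with $r$ non-zero entries.

\begin{stmt}{Proposition 3}
Let $r\geq 2$, $r'=r(r+1)/2$ and $n\geq 3r'-2$. For every box $B\subset\p^n$ of
rank $r$ there is a quadratic endomorphism $f$ of $\p^n$ such that
$f^{-1}(f(Q))=\{Q\}$ for all $Q\in B$, and such that $f(B)$ is contained in a box
of rank $r'$.
\end{stmt}

\begin{pf}
Suppose first that $n=3r'-2$. As coordinates on $U'$ we take
$$x_i\ \ (1\leq i\leq r),\qquad z_{ij}\ \ (1\leq i\leq j\leq r),$$
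$$v_j\ \ (2\leq j\leq r),\qquad w_{ij}^+,\ w_{ij}^-\ \ (1\leq i<j\leq r).$$
Their number is $r+r'+(r-1)+r(r-1)=3r'-1=n+1$. We may assume that $B$ consists of
the points with $x=(\pm a_1,\dots,\pm a_r)$ and $z=v=w=0$. For $i<j$, choose
$c_{ij}\in\C$ with $c_{ij}^2=-a_j/a_i$. For $2\leq j\leq r$, put
$$A_{0j}=x_jv_j,\qquad A_{ij}=w_{ij}^+w_{ij}^-\quad(1\leq i<j).$$
The components of $F$ are the following quadratic forms:
\begin{align}
&x_ix_j-z_{ij}^2 &&(1\leq i\leq j\leq r),\label{c1}\\
&z_{11}^2+\dots+z_{rr}^2,\label{c2}\\
&v_j^2-\sum_{i<j}\Bigl(1-\frac{a_j}{a_i}\Bigr)z_{ii}^2
&&(2\leq j\leq r),\label{c3}\\
&(w_{ij}^\pm)^2-\bigl(A_{i-1,j}\pm c_{ij}z_{ij}^2\bigr)
&&(1\leq i<j\leq r),\label{c4}\\
&A_{j-1,j} &&(2\leq j\leq r).\label{c5}
\end{align}
Their number is $r'+1+(r-1)+r(r-1)+(r-1)=n+1$.

Let $q$ be as in Lemma 5. Consider a point of $U'$ at which the forms (\ref{c1})
take the values $y_{ij}=q_iq_j$ and all the other forms vanish. At this point
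$z_{ij}^2=u_{ij}$, so (\ref{c2}) gives $G_1=0$. From (\ref{c3}) we get
$$A_{0j}^2=x_j^2\sum_{i<j}\Bigl(1-\frac{a_j}{a_i}\Bigr)u_{ii},$$
and from (\ref{c4})
$$A_{ij}^2=\bigl(A_{i-1,j}+c_{ij}u_{ij}\bigr)\bigl(A_{i-1,j}-c_{ij}u_{ij}\bigr)
=A_{i-1,j}^2+\frac{a_j}{a_i}\,u_{ij}^2.$$
Therefore $G_j=A_{j-1,j}^2$ for $j\geq 2$, and this is zero by (\ref{c5}). By
Lemma 5, $x=\pm q$. Hence all the $u_{ij}$ vanish, and $z=0$. Now (\ref{c3})
gives $v=0$, so that $A_{0j}=0$, and (\ref{c4}) gives $w_{ij}^\pm=0$ by induction
on $i$. Conversely, the points $\pm(q,0)$ satisfy all these equations. We have
shown that
$$F^{-1}\bigl((q_iq_j)_{i\leq j},0\bigr)=\{\pm(q,0)\}.$$

For $q=0$ this says that $F$ defines an endomorphism $f$ of $\p^n$. For the other
values of $q$, it says that $f^{-1}(f(Q))=\{Q\}$ for $Q\in B$. The first $r'$
coordinates of $f(Q)$ are $\pm a_ia_j$ and the others are zero, so $f(B)$ lies in
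a box of rank $r'$.

If $n>3r'-2$, we add $n-3r'+2$ further variables, and take their squares as the
further components of $F$.
\end{pf}

\begin{pf}[Proof of Theorem 2 b)]
The endomorphism of Proposition 3 is completely ramified at the $2^{r-1}$
distinct points of $f(B)$. For $r=8$ we have $r'=36$, and we obtain $128$ points
in $\p^{106}$.

Now let $m=2^k$, and let $r$ be the integral part of $(n/3)^{1/m}$. If $r<2$, the
asserted lower bound is less than one and there is nothing to prove. Otherwise
put $r_0=r$ and $r_{i+1}=r_i(r_i+1)/2\leq r_i^2$. For $i\leq k$ we have
$3r_i\leq 3r^m\leq n$. Starting from a box $B_0\subset\p^n$ of rank $r_0$, we may
therefore apply Proposition 3 $k$ times. We get boxes $B_i\subset\p^n$ of rank
$r_i$ and quadratic endomorphisms $\phi_1,\dots,\phi_k$ of $\p^n$, such that
$\phi_i(B_{i-1})\subset B_i$ and each point of $B_{i-1}$ is a whole fibre of
$\phi_i$.

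The composition $f=\phi_k\circ\dots\circ\phi_1$ has degree $m$, and each point of
$B_0$ is a whole fibre of $f$. Thus
$$M(n,m)\geq 2^{r-1}>2^{(n/3)^{1/m}-2},$$
as claimed.
\end{pf}

\noindent{\bf Remarks:} 1) Linear independence fails earlier than the bound
$n+1$ does in these examples. For $r=4$, Proposition 3 gives a quadratic
endomorphism of $\p^{28}$ with eight completely ramified points which span only a
$\p^6$. In general the $2^{r-1}$ points of $f(B)$ span a subspace of dimension
$\binom r2$. It is a proper subspace, as Proposition 1 requires when
$2^{r-1}>n+1$.

2) By Theorem 1 and Proposition 2, $M(n,m)=n+1$ whenever $n\leq\max(m,3)$. We do
not know the least $n$ for which $M(n,2)>n+1$. It lies between $4$ and $106$, and
we have not tried to minimize the number of auxiliary variables.

\end{document}
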